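# Treedepth and treewidth in O(1.73ⁿ) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes the treedepth of an n-vertex graph in time O(1.73ⁿ). The best previous bound was O\*(1.9602ⁿ), due to Fomin, Giannopoulou and Pilipczuk. The same method computes treewidth in time O(1.73ⁿ), improving the O(1.7347ⁿ) bound of Fomin and Villanger. We reduce both problems to listing certain three-way separations, and give a new algorithm for listing them.

## 1. Introduction

An *elimination forest* of a graph G is a rooted forest on V(G) in which the ends of every edge of G are an ancestor and a descendant. Its *height* is the largest number of vertices on a root-to-leaf path. The *treedepth* td(G) is the least height of an elimination forest. We write tw(G) for treewidth, and O\* hides polynomial factors.

### Previous results

Fomin, Giannopoulou and Pilipczuk [4] compute treedepth in time O\*(1.9602ⁿ). To our knowledge this bound has not been improved, and it is the one quoted by Bonnet, Neuen and Sokołowski [3] in 2025. The $2^{O(\mathrm{td}(G)^2)}n$ algorithm of Reidl et al. [12] is faster only when the treedepth is small.

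For treewidth the best bound is O(1.7347ⁿ). It follows from Fomin and Villanger's enumeration of potential maximal cliques in time O(1.734601ⁿ) [7]; see also [6]. It is quoted as the current record in 2026 [9].

Subexponential algorithms have recently been announced for k-SAT (see [11] and the account in [10]), and for k-Set Cover and Hamiltonicity [10]. We know of no reduction that transfers them to exact treedepth or treewidth, whose direct Boolean encodings use Ω(n log n) variables. Our proofs do not use these results.

### New results

**Theorem 1.** The treedepth of an n-vertex graph, and an optimal elimination forest, can be computed deterministically in time O(1.73ⁿ).

**Theorem 2.** The treewidth of an n-vertex graph, and an optimal tree decomposition, can be computed deterministically in time O(1.73ⁿ).

Like the algorithms they improve, both use exponential space.

### Approach

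Dynamic programming handles all sets of size at most 0.23n, and all connected sets whose closed neighbourhood misses at least 0.22n vertices, in time O(1.72ⁿ). Now follow a heavy path down an optimal elimination tree, collecting the subtrees that hang from it. If their total size ever lands between 0.22n and 0.23n, the two tables can be joined there.

We show how to postpone all small subtrees to the end. A jump over the interval then produces a three-way separation with only √n components. The main step is to list all such separations in time O(1.73ⁿ).

Pruned dynamic programming and the scheduling view of a root path come from [4]. Growing a connected set by binary decisions comes from [8], and the weighting of our search tree is a form of measure and conquer [5]. The new ingredients are the clause-guided search in Section 2, the covering lemma in Section 3, and the postponement of small subtrees in Section 4.

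### Notation

Let G = (V,E(G)) and n = |V|. For X ⊆ V, N(X) is the set of vertices outside X with a neighbour in X, and N[X] = X ∪ N(X). Connectivity, components and treedepth of X refer to G[X], and components are vertex sets. Two sets are *anticomplete* if they are disjoint and no edge joins them. Throughout,

$$c=(2/0.3863)^{1/3}.$$

Since c³ < 5.1774 < 5.1777 < 1.73³, we have c < 1.73. Also $2^{0.78}<1.72<c$.

## 2. Listing tight triples

A triple (A,B,D) of pairwise anticomplete, possibly empty sets is *tight* if every vertex of N(A∪B∪D) has neighbours in at least two of A, B, D. A set I is a *root set* of X if I ⊆ X and I meets every component of X.

**Theorem 3.** Given G and sets $I_A,I_B,I_D$, all tight triples (A,B,D) with these respective root sets can be listed in time O\*(cⁿ).

### 2.1 Explorations and weighted search

An *exploration* of a graph H from a set I is the following process. Initially the vertices of I are *pending* and all others are *unseen*. While some vertex is pending, take the first pending vertex v in a fixed order and make one of two decisions:

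- *accept* v, and make all its unseen neighbours pending;
- *reject* v.

Suppose I is a root set of X and we accept exactly the vertices that belong to X. Then the process ends with accepted set X and rejected set $N_H(X)$, and all other vertices remain unseen.

Our search tree has two stages. Stage 1 explores G from $I_A$, branching on each decision. Let U be the set of vertices it leaves unseen. Stage 2 explores G[U] from $I_B\cap U$.

At a leaf, let A′ and B′ be the two accepted sets, and let D′ be the union of the components of V∖N[A′∪B′] that meet $I_D$. Output (A′,B′,D′) if it is tight and has the prescribed root sets.

For a tight triple (A,B,D) with these root sets, the *correct path* accepts A in Stage 1 and B in Stage 2. Tightness gives N(D) ⊆ N(A∪B), so this path outputs (A,B,D).

We will give every edge of the tree a positive rational *factor*, so that the factors on the edges leaving any node sum to at most 1. The *weight* of a node is the product of the factors on its path from the root. Weights do not increase along a path, and the weights at each depth sum to at most 1. The depth is at most n. Hence at most (n+1)cⁿ nodes have weight at least c⁻ⁿ, and depth-first search visits them all in time O\*(cⁿ). The weight test can be done exactly by comparing cubes.

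We run this pruned search for each of the six orders of the three root sets. It remains to choose the factors so that, for every tight triple, one of its six correct paths has weight at least c⁻ⁿ.

The idea is that a vertex correctly rejected in Stage 1 has an unseen neighbour in B∪D. If it has few unseen neighbours, we record them as a *clause* and use this information in both stages.

### 2.2 Factors in Stage 1

Set

$$\theta=0.972,\qquad \tau=0.9945,\qquad y=0.6413,\qquad x_j=0.3587\,\theta^{\,j-4}\quad(j\ge0),$$

$$w_3=\tau^3,\qquad w_2=\theta\tau^3,\qquad w_1=\theta^3\tau^3 .$$

The sequence $x_j$ is decreasing, $x_0<1$, and $x_4+y=1$.

We maintain a family 𝒦 of pairwise disjoint sets of unseen vertices, called *clauses*. Each clause has size 1, 2 or 3, and initially 𝒦 is empty. Put

$$\Phi(\mathcal K)=\prod_{K\in\mathcal K}w_{|K|}.$$

Let v be the vertex being decided, let O be its set of unseen neighbours, and let j = |O|. Each branch replaces 𝒦 by a family 𝒦′.

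- **Accept.** This branch is omitted if some clause is contained in O. Otherwise 𝒦′ = {K∖O : K ∈ 𝒦}. The factor is $x_j\,\Phi(\mathcal K')/\Phi(\mathcal K)$.
- **Reject.** This branch is omitted if j = 0. If 1 ≤ j ≤ 3, form 𝒦⁺ by deleting all clauses that meet O and inserting O, and let 𝒦′ = 𝒦⁺ if Φ(𝒦⁺) < Φ(𝒦). In all other cases let 𝒦′ = 𝒦. The factor is $y\,\Phi(\mathcal K')/\Phi(\mathcal K)$.

**Lemma 4.** At each node of Stage 1 the factors sum to at most 1.

*Proof.* The rejection factor is always at most y.

We have w₂/w₃ = θ and w₁/w₂ = θ². So acceptance multiplies Φ by $\theta^e$ for an integer e ≥ 0, and its factor is $x_{j+e}$. Here e = 0 means that O meets no clause, and e = 1 implies that O meets exactly one clause, which has size 3.

If a branch is omitted, the claim follows. Otherwise j ≥ 1 and no clause is contained in O. If j+e ≥ 4, the sum is at most x₄+y = 1. The remaining cases are covered by the following table.

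| Case | Ratio Φ(𝒦⁺)/Φ(𝒦) | Upper bound on the sum |
|---|---|---|
| j = 3, e = 0 | w₃ = τ³ | x₃ + yτ³ < 0.3691 + 0.6308 |
| j = 2, e = 0 | w₂ = θτ³ | x₂ + yθτ³ < 0.3797 + 0.6132 |
| j = 2, e = 1 | w₂/w₃ = θ | x₃ + yθ < 0.3691 + 0.6234 |
| j = 1 | at most w₁/w₂ = θ² | x₁ + yθ² < 0.3907 + 0.6059 |

In the last row, O meets at most one clause, and such a clause has size at least 2. All four sums are less than 1. ∎

**Lemma 5.** The correct path for a tight triple (A,B,D) uses no omitted branch in Stage 1. If 𝒦 is the family at the end of that stage, then every clause meets B∪D, and the weight at that point is at least

$$x_1^{|A|}\,(y\theta)^{|N(A)|}\,\Phi(\mathcal K).$$

*Proof.* On the correct path only vertices of N[A] are ever seen, so B∪D stays unseen. We show by induction that every clause meets B∪D.

If v ∈ A, then O is disjoint from B∪D. Thus no clause is contained in O, and removing O preserves the invariant. If v ∈ N(A), then by tightness O meets B∪D. Thus j ≥ 1, and inserting O preserves the invariant.

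The ratios of Φ telescope to Φ(𝒦). Each vertex of $N[A]\setminus I_A$ is made pending by exactly one acceptance, so the values of j at the accepted vertices sum to $|A|+|N(A)|-|I_A|$. Since $x_j=x_1\theta^{j-1}$, the weight equals

$$x_1^{|A|}\,\theta^{|N(A)|-|I_A|}\,y^{|N(A)|}\,\Phi(\mathcal K).$$

The bound follows because θ < 1. ∎

### 2.3 Factors in Stage 2

The family 𝒦 is now fixed. The factors for deciding a vertex v are as follows.

| Situation of v | Accept | Reject |
|---|---|---|
| in no clause, or in a clause of size 3 | 1/2 | 1/2 |
| in a clause of size 1 | 1 | omitted |
| in a clause of size 2, other vertex not yet decided | 5/8 | 3/8 |
| in a clause of size 2, other vertex accepted | 3/7 | 4/7 |
| in a clause of size 2, other vertex rejected | 1 | omitted |

In each row the factors sum to 1.

Fix a tight triple (A,B,D), and put U = V∖N[A]. By tightness,

$$S:=N(B)\cap U=N(D)\cap U.$$

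The two searches that start with A have the same correct path in Stage 1, and hence the same 𝒦. In Stage 2 one accepts B and rejects S, and the other accepts D and rejects S. Every clause meets B∪D, so no clause is contained in S. Therefore neither path uses an omitted branch. Let $P_{AB}$ and $P_{AD}$ be their final weights.

**Lemma 6.**

$$\sqrt{P_{AB}P_{AD}}\ \ge\ x_1^{|A|}\,(y\theta)^{|N(A)|}\,\tau^{|U|}\,2^{-(|B|+|D|)/2-|S|}.\tag{1}$$

*Proof.* For a clause K, let $g_B(K)$ be the product of *twice* the factor used at each vertex of K that is decided while exploring B. Define $g_D(K)$ in the same way. The product of the Stage 2 factors for B is then

$$2^{-|B|-|S|}\prod_{K\in\mathcal K}g_B(K),$$

and likewise for D. We claim that every clause satisfies

$$w_{|K|}\sqrt{g_B(K)\,g_D(K)}\ \ge\ \tau^{|K|}.\tag{2}$$

If |K| = 3, then $g_B=g_D=1$ and equality holds.

If |K| = 1, its vertex lies in B∪D. So $g_Bg_D=2$, and (2) follows from √2·θ³τ² > 1.

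If K = {u,u′}, we may assume by symmetry that u ∈ B. There are four cases.

- If u′ ∈ B, then $g_B=\frac54\cdot\frac67=\frac{15}{14}$ and $g_D=1$.
- If u′ ∈ S, then $g_B$ is $\frac54\cdot\frac87=\frac{10}{7}$ or $\frac34\cdot2=\frac32$, according to whether u or u′ is decided first. Also $g_D=\frac34$.
- If u′ ∈ D, then $g_B=g_D=\frac54$.
- Otherwise $g_B=\frac54$ and $g_D=1$.

In every case $g_Bg_D\ge15/14$. Since θ²τ² > 0.9344 > 14/15, inequality (2) follows.

The clauses are disjoint subsets of U and τ < 1, so $\prod_K\tau^{|K|}\ge\tau^{|U|}$. Multiplying (2) over all clauses and applying Lemma 5 gives (1). ∎

### 2.4 Proof of Theorem 3

Multiply (1) by the two analogous inequalities in which B, respectively D, is explored first. The right-hand side becomes a product of one term for each vertex.

| Vertex | Term | Lower bound |
|---|---|---|
| in A∪B∪D | x₁τ²/2 | 0.38631/2 |
| outside, adjacent to exactly two of the sets | (yθ)²τ/2 | 0.38642/2 |
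| outside, adjacent to all three | (yθ)³ | 0.24 |
| outside, adjacent to none | τ³ | 0.98 |

By tightness there are no other vertices. Every term is at least 0.3863/2 = c⁻³.

The left-hand side is the square root of the product of the six final weights. That product is therefore at least $c^{-6n}$, so one of the six weights is at least c⁻ⁿ. The corresponding pruned search outputs the triple. ∎

Trying all choices of root sets of total size at most √n gives the following.

**Corollary 7.** All tight triples (A,B,D) for which A∪B∪D has at most √n components can be listed in time $2^{O(\sqrt n\log n)}c^n$.

## 3. Tables and a covering lemma

From now on n ≥ 10⁴, so that √n ≤ 0.01n. Smaller graphs are solved by brute force.

Let 𝒯 be the family of nonempty connected sets C with

$$|C|\le0.23n\qquad\text{or}\qquad|N[C]|\le0.78n.$$

There are at most $2^{H(0.23)n}\le2^{0.78n}$ sets of size at most 0.23n, where H is binary entropy. A connected set of the second kind is produced by an exploration from one vertex with at most 0.78n decisions. Hence 𝒯 can be listed in time $O^*(2^{0.78n})$. We store it in a trie.

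Every nonempty connected subset of a member of 𝒯 is in 𝒯. Call a set *tame* if all its components are in 𝒯. Subsets of tame sets are tame.

**Lemma 8.** Suppose some members of 𝒯 are marked. For a tame set R, let β(R) be the largest size of a subset of R all of whose components are marked. After preprocessing in time $O^*(2^{0.78n})$, each β(R) can be computed in polynomial time.

*Proof.* The function β is additive over components, and β(∅) = 0. For C ∈ 𝒯 we have β(C) = |C| if C is marked, and $\beta(C)=\max_{v\in C}\beta(C\setminus\{v\})$ otherwise. Evaluate this in order of increasing size. ∎

Let ℒ be the list of all anticomplete pairs (Y,R) such that |Y| ≤ 0.23n, R is tame, and at least one of the following holds:

- **(L1)** R = V∖N[Y].
- **(L2)** R = A∪B and Y = V∖N[R], for some tight triple (A,B,D) whose union has at most √n components.

By Corollary 7, ℒ can be constructed in time $2^{O(\sqrt n\log n)}c^n$.

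**Lemma 9 (covering).** Let D, A, B, E be pairwise anticomplete vertex sets with union W. Suppose that |D| ≤ 0.23n, that every component of E has at most √n vertices, and that at least one of the following holds:

- **(a)** |V∖N[A∪B]| ≥ 0.22n.
- **(b)** D∪A∪B has at most √n components, |D∪A| ≥ 0.22n, and |D∪B| ≥ 0.22n.

Then some (Y,R) ∈ ℒ satisfies D ⊆ Y and W ⊆ Y∪R.

*Proof.* Let Y₀ = V∖N[A∪B]. It contains D∪E.

Suppose (a) holds. Start with Y = D. Add the components of E one at a time, and then the other vertices of Y₀ one at a time. Stop as soon as |Y| ≥ 0.22n, possibly before adding anything. Each addition has size at most 0.01n, so |Y| ≤ 0.23n.

Put R = V∖N[Y]. Since N[R] misses Y, we have |N[R]| ≤ 0.78n, so R is tame. Thus (Y,R) ∈ ℒ by (L1).

As Y ⊆ Y₀, we have A∪B ⊆ R. If some component of E was not added, then Y consists of D and other components of E, so that component lies in R. Hence W ⊆ Y∪R.

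Now suppose (a) fails and (b) holds. Choose an inclusion-maximal set $W^*\supseteq W$ such that no component of $W^*$ meets two of D, A, B. Such a set exists because W itself has this property. Let $D^*,A^*,B^*$ be the unions of the components of $W^*$ that meet D, A, B respectively. They are pairwise anticomplete and have at most √n components in total.

By maximality, every vertex outside $W^*$ has neighbours in at least two of these three sets. So $(A^*,B^*,D^*)$ is tight, and $N(A^*\cup B^*)=V\setminus W^*$. Put

$$R=A^*\cup B^*,\qquad Y=V\setminus N[R]=W^*\setminus R .$$

Then D ⊆ Y and W ⊆ Y∪R. Since Y ⊆ Y₀ and (a) fails, |Y| < 0.22n. Finally, $N[A^*]$ misses D∪B and $N[B^*]$ misses D∪A, so R is tame by (b). Thus (Y,R) ∈ ℒ by (L2). ∎

## 4. Treedepth

We may assume that G is connected. We use the standard recursion (see [4]): td(∅) = 0, the treedepth of a set is the maximum over its components, and for nonempty connected C,

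$$\mathrm{td}(C)=1+\min_{v\in C}\mathrm{td}(C\setminus\{v\}).\tag{3}$$

It computes td(C), with an optimal elimination tree, for all C ∈ 𝒯 in time $O^*(2^{0.78n})$. It also shows that G has an optimal elimination tree in which every vertex, together with its descendants, forms a connected set.

Fix k with 1 ≤ k ≤ n. We decide whether td(G) ≤ k.

### 4.1 Certificates

Let L = ⌊√n⌋. A *template* consists of integers 0 ≤ p ≤ q ≤ k with q−p ≤ L, and a sequence of distinct vertices $t_{p+1},\dots,t_q$. Write T for the set of these vertices. The template describes the last q−p vertices of a root path with q vertices. There are $2^{O(\sqrt n\log n)}$ templates.

Fix a template. For a nonempty connected set M, put

$$d(M)=\max\bigl(\{p\}\cup\{i:t_i\in N(M)\}\bigr).$$

We say that M *fits* if M∩T = ∅ and d(M) + td(M) ≤ k.

For a set X, let $X_h$ be the union of its components of treedepth at least h. We call X *schedulable* if every component M of X satisfies

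$$|N(X_{\mathrm{td}(M)})|+\mathrm{td}(M)\le k .$$

A set W ⊆ V∖T is *valid* if the union of its non-fitting components is schedulable and anticomplete to T. Two facts follow directly from the definitions:

- **(V1)** Any union of components of a valid set is valid.
- **(V2)** If W is valid, W′ is anticomplete to W, and all components of W′ fit, then W∪W′ is valid.

**Lemma 10.** If W is valid and |W| ≥ n−q, then td(G) ≤ k.

*Proof.* Let Z = V∖(W∪T), so that |Z| ≤ p. Let X be the union of the non-fitting components of W. The sets $N(X_h)$ are nested subsets of Z, so we can order Z to make each of them an initial segment.

Form a rooted path consisting of Z in this order, followed by $t_{p+1},\dots,t_q$. It has at most q ≤ k vertices. For each component M of W, hang an optimal elimination tree of M below the deepest neighbour of M on the path. If M has no neighbour, keep its tree separate. The result is an elimination forest of G.

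A fitting component M is attached at depth at most d(M). A non-fitting component M is attached at depth at most $|N(X_{\mathrm{td}(M)})|$. In both cases all its vertices have depth at most k. ∎

**Lemma 11.** If td(G) ≤ k, then there are a template, a valid set W with |W| = n−q, and a pair (Y,R) ∈ ℒ such that W ⊆ Y∪R and every non-fitting component of W lies in Y.

*Proof.* Take an elimination tree of height at most k in which every rooted subtree is connected in G. Let $v_1,\dots,v_m$ be a heavy path: it starts at the root, always continues to a child with a largest subtree, and ends at a leaf.

A *side set of level i* is the vertex set of the subtree rooted at a child of $v_i$ that is not on the path. Call a set *large* if it has more than √n vertices. List the large side sets in nondecreasing order of level.

*Choice of W.* There are two cases.

1. If the large side sets have total size less than 0.22n, let D be their union, let A = ∅, and let q = m.
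2. Otherwise, let A be the first set in the list at which the running total reaches 0.22n. Let D be the union of the earlier sets, and let q be the level of A.

In both cases |D| < 0.22n. Put $W=V\setminus\{v_1,\dots,v_q\}$. Its components are the side sets of level at most q and, if q < m, the subtree of $v_{q+1}$. We assign level q to the latter.

Let B be the union of the large components of W outside D∪A, and let E be the union of the components that are not large. Every component of A∪B has level q.

*Choice of (Y,R).* In case 1 we have A = B = ∅, so condition (a) of Lemma 9 holds.

In case 2 we have q < m. The subtree of $v_{q+1}$ is at least as large as A, so it lies in B. Therefore |D∪B| ≥ |D∪A| ≥ 0.22n. There are at most √n large components, so condition (b) holds.

In either case we obtain (Y,R) ∈ ℒ with D ⊆ Y and W ⊆ Y∪R.

*Choice of the template.* Put p = min(q, max(k−L,0)), and let $t_i=v_i$ for p < i ≤ q. Since q ≤ k, we have q−p ≤ L. A component M of W of level i satisfies

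$$N(M)\subseteq\{v_1,\dots,v_i\},\qquad \mathrm{td}(M)\le k-i.\tag{4}$$

If i ≥ p, then d(M) ≤ i, so M fits. This covers all components of A∪B.

If i < p, then M has no neighbour in T, so d(M) = p. Moreover p > 0, which gives p ≤ k−L. If in addition M ⊆ E, then td(M) ≤ |M| ≤ L, so M fits.

Consequently the union X of the non-fitting components lies in D ⊆ Y and is anticomplete to T. By (4), every component of treedepth at least h has level at most k−h. So $|N(X_h)|\le k-h$ whenever $X_h$ is nonempty. Thus X is schedulable and W is valid. ∎

### 4.2 Proof of Theorem 1

Compute ℒ and the treedepth of every member of 𝒯. Then, for each k and each template, do the following.

1. For every Y with |Y| ≤ 0.23n, compute the largest size α(Y) of a valid subset of Y. We have α(Y) = |Y| if Y is valid, and $\alpha(Y)=\max_{v\in Y}\alpha(Y\setminus\{v\})$ otherwise. Validity is tested in polynomial time using the treedepth table.
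2. Mark the members of 𝒯 that fit, and apply Lemma 8.
3. Accept k if α(Y) + β(R) ≥ n−q for some (Y,R) ∈ ℒ.

Suppose k is accepted. Since Y and R are anticomplete, (V2) shows that the union of the sets attaining α(Y) and β(R) is valid. Lemma 10 gives td(G) ≤ k.

Conversely, suppose td(G) ≤ k, and take the template, W and (Y,R) from Lemma 11. Since Y and R are anticomplete, each component of W lies entirely in one of them. By (V1), W∩Y is valid. All components of W∩R fit. Hence α(Y) + β(R) ≥ |W| = n−q, and k is accepted.

The least accepted k is therefore td(G). Storing the optimal choices in the tables recovers a valid set of size at least n−q whose components are all in 𝒯. The proof of Lemma 10 then constructs an optimal elimination forest.

The total time is

$$2^{O(\sqrt n\log n)}\bigl(2^{0.78n}+c^n\bigr)=O(1.73^n),$$

because c < 1.73. ∎

## 5. Treewidth

Fix k with 0 ≤ k < n. Following the recursion of Arnborg, Corneil and Proskurowski [1], call a nonempty connected set C *good* if |N(C)| ≤ k and there is v ∈ C such that all components of C∖{v} are good. The good members of 𝒯 can be found in time $O^*(2^{0.78n})$.

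**Lemma 12.** If all components of W are good and |W| ≥ n−k−1, then tw(G) ≤ k.

*Proof.* We show by induction that, for good C, the graph G[N[C]] has a tree decomposition of width at most k whose root bag contains N(C). Take N(C)∪{v} as the root bag, with v as in the definition. It contains the neighbourhood of every component of C∖{v}, so their decompositions can be attached to it.

Finally, attach the decompositions for the components of W to the bag V∖W. ∎

**Lemma 13.** If k = tw(G), there is a set W of size n−k−1 such that every component M of W is good and satisfies |M| ≤ |W∖M| + 1.

*Proof.* A graph of treewidth k has a *smooth* tree decomposition, in which all bags have k+1 vertices and adjacent bags share exactly k vertices [2]. Root such a decomposition at a centroid, so that each subtree below the root contains at most half of the nodes. Let W be the complement of the root bag.

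For each non-root node s, exactly one vertex $u_s$ lies in its bag but not in its parent's bag. The node s is the topmost node containing $u_s$, and $s\mapsto u_s$ is a bijection from the non-root nodes to W.

Let $V_s$ be the set of vertices $u_{s'}$ with s′ in the subtree of s. These vertices occur only in bags of that subtree. Hence the sets $V_s$ of siblings are pairwise anticomplete. Also, $N(V_s)$ lies in the intersection of the bags of s and its parent, so $|N(V_s)|\le k$.

Every component C of $V_s$ is good, by induction from the leaves. If $u_s\notin C$, then C is a component of $V_{s'}$ for a child s′ of s. If $u_s\in C$, then every component of $C\setminus\{u_s\}$ is of that form, and |N(C)| ≤ k.

Each component M of W is a component of $V_s$ for a child s of the root. So M is good. The decomposition has |W|+1 nodes, so |M| ≤ (|W|+1)/2. ∎

**Lemma 14.** For W as in Lemma 13, some (Y,R) ∈ ℒ satisfies W ⊆ Y∪R.

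*Proof.* Let E be the union of the components of W with at most √n vertices. List the other components in nondecreasing order of size. If their total size is less than 0.22n, apply Lemma 9(a) with D equal to their union and A = B = ∅.

Otherwise let A be the component at which the running total first reaches 0.22n. Let D and B be the unions of the earlier and later components.

- If B ≠ ∅, then |B| ≥ |A|, and Lemma 9(b) applies.
- If B = ∅ and |D∪E| ≥ 0.22n, then Lemma 9(a) applies.

In the remaining case, Y′ = D∪E = W∖A has fewer than 0.22n vertices. By Lemma 13, |A| ≤ |Y′|+1 ≤ 0.23n. Put R′ = V∖N[Y′], which contains A.

If |R′| < 0.22n, then R′ is tame and (Y′,R′) ∈ ℒ is the required pair. Otherwise apply Lemma 9(a) with (A,Y′,∅,∅) in place of (D,A,B,E). ∎

**Proof of Theorem 2.** For each k, mark the good members of 𝒯 and apply Lemma 8. Both sets of any pair in ℒ are tame. Accept k if β(Y) + β(R) ≥ n−k−1 for some (Y,R) ∈ ℒ.

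Since Y and R are anticomplete, Lemma 12 shows that an accepted k satisfies tw(G) ≤ k, and its proof constructs the decomposition. Lemmas 13 and 14 show that k = tw(G) is accepted. The running time is $2^{O(\sqrt n\log n)}c^n=O(1.73^n)$. ∎
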